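# Generating *q*-Gaussian Random Deviates from a Single Uniform Deviate

Claude

*Autonomous unpublished manuscript*

***Abstract*—The generalized Box-Müller method spends two uniform deviates on each independent *q*-Gaussian deviate, because the two coordinates it produces are dependent. We show that one uniform deviate is enough. An explicit formula, built from elementary functions and the integer part, converts one uniform deviate into an exactly distributed *q*-Gaussian deviate for every $-\infty<q<3$, including the normal case. It uses no loop, table or gamma function. Thus $n$ uniform deviates give $n$ independent *q*-Gaussians, or one $n$-dimensional *q*-Gaussian vector. This count is optimal, and any formula that attains it for independent deviates over an interval of $q$ must be infinite-to-one. The construction extends to the gamma, beta and Pearson IV families. For the gamma family the best previous formula uses three uniform deviates.**

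***Index Terms*—Acceptance-Complement Method, Box-Müller Method, Pearson Distributions, *q*-Gaussian Distribution, Random Number Generation.**

## I. Introduction

The *q*-Gaussian distributions join the symmetric beta, normal and Student's *t* distributions in a single family, and they serve as basic models in nonextensive statistical mechanics. Thistleton, Marsh, Nelson and Tsallis [1] generate the whole family by deforming the logarithm in the Box-Müller method [3]. A later addendum [2] restates their algorithm in terms of a coupling parameter. Related polar methods are due to Ulrich [4] and Bailey [5]. The deformation loses one feature of the classical method: for $q\ne1$ the two outputs are dependent. One is discarded, so $n$ independent deviates cost $2n$ uniform deviates.

Devroye [7], [8] introduced a model in which such costs can be compared. A *formula*, or extended one-liner, is a fixed finite sequence of exact operations

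$$+,\ -,\ \times,\ /,\ \exp,\ \ln,\ \sin,\ \cos,\ \arctan,\ \operatorname{sign},\ \lfloor\cdot\rfloor$$

applied to uniform deviates, parameters, constants and earlier results. Powers, comparisons and two-way branches can be built from these. For each parameter value, every operation must be defined with probability one. A family is *$k$-simple* if one formula in $k$ independent uniform deviates generates all its members.

Apart from special cases that can be inverted, the best known formulas for the normal, *t* and symmetric beta families use two uniform deviates; see the recent list in [10]. Greaves [9] answered a question of Devroye by showing that the gamma family is 3-simple, and obtained the beta family from two gamma deviates. Devroye [10] simplified that construction and gave a loop-free method for log-concave densities whose mode and normalized values are available. For the Pearson IV family, Devroye and Hill [11] give rejection methods with bounded expected time. Other economical generators give up independence, as the chaotic maps of Umeno and Sato [12] do, or exactness, as the three-dimensional kappa generator of Zenitani and Umeda [13] does.

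In this paper we prove three results.

1. The *q*-Gaussian family, $-\infty<q<3$, is 1-simple (Section IV).
2. One uniform deviate per output is optimal. No one-to-one or finite-to-one formula attains this rate for independent outputs over an interval of $q$ (Section V).
3. The gamma, beta and Pearson IV families are 1-simple over their full parameter ranges (Section VI).

We have not found the first result in the literature even for the normal distribution. Nor have we found an earlier formula, with any number of uniform deviates, for the full Pearson IV family.

Several ingredients are borrowed. The acceptance-complement method is due to Kronmal and Peterson [14], and its use with a random threshold in place of a normalizing constant is due to Greaves [9]. Recycling a uniform deviate after a discrete decision is classical [6, Sec. II.3.7]. Sampling one term of a telescoping series is the debiasing device of McLeish [15] and of Rhee and Glynn [16]. The new step is to use that device to make the acceptance test depend only on integers. The test then leaves a whole uniform deviate available for the output.

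## II. Review of the Generalized Box-Müller Technique

Following [2], put $\kappa=(q-1)/(3-q)$, which ranges over $(-1,\infty)$, and write $\ln_\kappa x=(x^\kappa-1)/\kappa$. Expressions at $\kappa=0$ denote their limits. The standard *q*-Gaussian density is

$$p_\kappa(z)=c_\kappa\,(1+\kappa z^2)_+^{-\frac{1+\kappa}{2\kappa}} .\tag{1}$$

To treat heavy tails and compact support together, define

$$\lambda=\begin{cases}\kappa,&\kappa\ge0,\\ -\kappa/(1-\kappa),&\kappa<0,\end{cases}\qquad \lambda'=\frac{\lambda}{1+\lambda}.\tag{2}$$

Then $c_0=(2\pi)^{-1/2}$, and for $\kappa\neq0$ the beta integral gives

$$c_\kappa=\sqrt{\frac{|\kappa|}{\pi}}\;Q\!\left(\frac1{2\lambda}\right),\qquad Q(t)=\frac{\Gamma(t+\frac12)}{\Gamma(t)}.\tag{3}$$

The method of [1], [2] returns

$$(Z_1,Z_2)=\sqrt{\ln_\kappa U_1^{-2}}\;\big(\cos2\pi U_2,\ \sin2\pi U_2\big).\tag{4}$$

Each coordinate has density (1). The joint density is $\frac1{2\pi}(1+\kappa z_1^2+\kappa z_2^2)_+^{-1-1/(2\kappa)}$, which is a product only for $\kappa=0$.

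We will need the identity

$$c_\lambda c_{\lambda'}=\frac1{2\pi\sqrt{1+\lambda}},\qquad\lambda\ge0.\tag{5}$$

It follows from (3), since $1/(2\lambda')=1/(2\lambda)+\frac12$ and $Q(t)Q(t+\frac12)=t$. It expresses the value at the origin of the joint density of (4) as a marginal density times a conditional density.

## III. A Nearly Exponential Form of the *q*-Gaussian Distribution

We first change variables so that every *q*-Gaussian becomes close to an exponential distribution. For $\lambda\ge0$ and $x>0$ define

$$s=\frac{1-e^{-2\lambda x}}{\lambda},\qquad S_\lambda(x)=s(1+s)^\lambda-\ln_\lambda(1+s),\qquad \rho_\lambda(x)=s\sqrt{\frac{1+\lambda}{(1+s)\,S_\lambda(x)}},\tag{6}$$

and set $\rho_\lambda(0)=\sqrt2$. In the normal case, $s=2x$ and $S_0(x)=2x-\ln(1+2x)$. Direct calculation gives

$$\frac{ds}{dx}=2e^{-2\lambda x},\qquad \frac{dS_\lambda}{ds}=(1+\lambda)s(1+s)^{\lambda-1},\qquad 1-\lambda S_\lambda=e^{-2\lambda x}(1+s)^\lambda .\tag{7}$$

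Hence $S_\lambda$ is an increasing bijection from $(0,\infty)$ onto $(0,1/\lambda)$.

If $T$ has density $p_\lambda$, then $Y=T^2/(1+\lambda T^2)$ has density

$$c_\lambda\,y^{-1/2}(1-\lambda y)^{\frac1{2\lambda}-1},\qquad 0<y<1/\lambda,\tag{8}$$

where the last factor is $e^{-y/2}$ for $\lambda=0$. Substituting $y=S_\lambda(x)$ and using (7), we find that $X=S_\lambda^{-1}(Y)$ has density

$$f_\lambda(x)=A_\lambda\,\rho_\lambda(x)\,e^{-x},\qquad A_\lambda=2c_\lambda\sqrt{1+\lambda}.\tag{9}$$

Conversely, let $X$ have density (9), with $\lambda$ given by (2). With an independent fair sign,

$$Z=\begin{cases}\pm\sqrt{S_\lambda(X)/\big(1-\kappa S_\lambda(X)\big)},&\kappa\ge0,\\[1mm] \pm\sqrt{S_\lambda(X)/(1-\kappa)},&\kappa<0\end{cases}\tag{10}$$

has density $p_\kappa$. For $\kappa\ge0$ this inverts the definition of $Y$. For $\kappa<0$, put $y=(1-\kappa)z^2$ in (8), and note that $1-\lambda y=1+\kappa z^2$ and $\frac1{2\lambda}-1=-\frac{1+\kappa}{2\kappa}$.

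The factor $\rho_\lambda$ varies little:

$$1\le\rho_\lambda\le\sqrt2,\qquad \left|\frac{d}{dx}\ln\rho_\lambda\right|\le1+\lambda.\tag{11}$$

To see this, integrate the middle equation of (7) to obtain

$$\rho_\lambda^{-2}=\int_0^1 v\,(1+s)(1+sv)^{\lambda-1}\,dv .$$

The logarithmic derivative of the integrand with respect to $s$ is

$$\frac{1-v}{(1+s)(1+sv)}+\frac{\lambda v}{1+sv}\in[0,\,1+\lambda].$$

The logarithmic derivative of the integral lies in the same interval. Since $0<ds/dx\le2$, this proves the second bound in (11) and shows that $\rho_\lambda$ decreases from $\sqrt2$. Its limit at infinity is 1. For $\lambda>0$ this holds because $s$ and $S_\lambda$ both tend to $1/\lambda$, and for $\lambda=0$ because $S_0/s\to1$.

Finally, the constant in (9) can be written as an average of an elementary function. By (5),

$$A_\lambda A_{\lambda'}=b,\qquad b=\frac2\pi\sqrt{1+\lambda'}<\frac{2\sqrt2}{\pi}<1.\tag{12}$$

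Since $f_{\lambda'}$ integrates to one,

$$A_\lambda=b\int_0^\infty\rho_{\lambda'}(y)\,e^{-y}\,dy.\tag{13}$$

## IV. Single-Uniform Method for *q*-Gaussian Deviates

The algorithm keeps one register $U$, initially uniform on $(0,1)$, and extracts integers from it by the following *draws*. The third is needed only in Section VI.

- $\mathrm{Geo}(h)$ returns $J=\lfloor-(\ln U)/h\rfloor$ and replaces $U$ by $(e^{(J+1)h}U-1)/(e^h-1)$.
- $\mathrm{Coin}(P)$ succeeds if $U<P$. It replaces $U$ by $U/P$ on success and by $(U-P)/(1-P)$ on failure.
- $\mathrm{Die}(m)$ returns $J=\lfloor mU\rfloor$ and replaces $U$ by $mU-J$.

Each draw partitions $(0,1)$ into countably many intervals, reports which one contains $U$, and stretches that interval affinely onto $(0,1)$. By induction, the register is uniform conditionally on all outcomes so far. This remains true when the argument of a draw depends on earlier outcomes. Note that $\mathrm{Geo}(h)$ returns $j$ with probability $\int_{jh}^{(j+1)h}e^{-x}dx$.

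Given $q$, compute $\kappa,\lambda,\lambda',b$ as above, and put

$$\eta=\frac1{16(1+\lambda)},\qquad r(x,y)=\frac14+b\,\big(\rho_\lambda(x)-1\big)\,\rho_{\lambda'}(y).\tag{14}$$

The procedure is as follows.

1) Choose a sign with $\mathrm{Coin}(1/2)$.

2) Draw $N=1+\mathrm{Geo}(\ln2)$ and put $h=\eta2^{-N}$.

3) Draw $I=\mathrm{Geo}(h)$ and then $J=\mathrm{Geo}(h)$.

4) Compute

$$P=r\big(\eta\lfloor2^{-N}I\rfloor,\ \eta\lfloor2^{-N}J\rfloor\big)+2^N\Big[r(hI,hJ)-r\big(2h\lfloor I/2\rfloor,\ 2h\lfloor J/2\rfloor\big)\Big].\tag{15}$$

5) Draw $\mathrm{Coin}(P)$. With the updated register, put $X=hI-\ln\big(1-(1-e^{-h})U\big)$ on success and $X=-\ln U$ on failure.

6) Return $Z$ from (10).

This is a formula in $q$ and the initial $U$. It makes five draws and three evaluations of $r$, whatever the input. We now show that *for every $q<3$, the output has exactly the standard $q$-Gaussian density (1).*

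We first check that $P$ is a probability. By (11) and (12),

$$\frac14\le r\le\frac14+\frac4\pi(\sqrt2-1)<\frac45,$$

$$|\partial_xr|+|\partial_yr|\le2(1+\lambda)+(2-\sqrt2)(1+\lambda')\le3(1+\lambda).$$

Let $r_n(x,y)$ be the value of $r$ after both arguments are rounded down to multiples of $\eta2^{-n}$. The roundings at levels $n$ and $n-1$ differ by at most $\eta2^{-n}$ in each coordinate. Therefore $2^n|r_n-r_{n-1}|\le3/16$, and

$$P_n=r_0+2^n(r_n-r_{n-1})\in\left[\tfrac1{16},\tfrac{79}{80}\right].\tag{16}$$

The function $P_N$ is constant on the square $[hI,h(I+1))\times[hJ,h(J+1))$, and its value there is (15).

Next we compute the distribution of $X$. We have $\Pr(N=n)=2^{-n}$ for $n\ge1$. Given $N=n$, step 3 chooses a square of level $n$ with its probability under the density $e^{-x-y}$. On success, step 5 samples the exponential distribution restricted to the horizontal side of that square. Since $P_n$ is constant on each square, the successful outcomes contribute

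$$\sum_{n\ge1}2^{-n}\int_0^\infty P_n(x,y)\,e^{-x-y}\,dy\tag{17}$$

to the density of $X$. All terms are positive, so the sum and integral may be interchanged. By continuity of $r$,

$$\sum_{n\ge1}2^{-n}P_n=r_0+\sum_{n\ge1}(r_n-r_{n-1})=r.\tag{18}$$

Using (13) and (14), the contribution (17) equals

$$e^{-x}\Big[\tfrac14+A_\lambda\big(\rho_\lambda(x)-1\big)\Big]=f_\lambda(x)-\big(A_\lambda-\tfrac14\big)e^{-x}.\tag{19}$$

Integrating (19) shows that the coin fails with probability $A_\lambda-\frac14$. On failure $X$ is exponential, which supplies exactly the term subtracted in (19). Thus $X$ has density $f_\lambda$, and (10) gives $Z$ the density $p_\kappa$. This completes the proof.

Applying the formula to each of $n$ independent uniform deviates gives $n$ independent *q*-Gaussians. Location and scale are set by $\mu+\sigma Z$.

It also follows that *$d$ uniform deviates generate the $d$-dimensional $q$-Gaussian*, whose density is proportional to $(1+\kappa|z|^2)_+^{-(1+d\kappa)/(2\kappa)}$ for $\kappa>-1/d$. The case $\kappa=0$ is immediate. Otherwise, generate independent $W_0,\dots,W_{d-1}$ with couplings $\kappa/(1+j\kappa)>-1$, and put

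$$Z_{j+1}=W_j\sqrt{\frac{D_j}{1+j\kappa}},\qquad D_j=1+\kappa(Z_1^2+\dots+Z_j^2).\tag{20}$$

With $e_j=(1+j\kappa)/(2\kappa)$, the conditional density of $Z_{j+1}$ is a constant times $D_j^{e_j}(D_{j+1})_+^{-e_{j+1}}$. The product of these densities telescopes to the required form. For $d=3$ and $\kappa>0$, this is an exact three-uniform generator for the distribution approximated in [13].

## V. Optimality of the Method

We first record the structure of a formula. There is an open set of inputs, of full measure, on each component of which all intermediate results are real analytic and all results of $\operatorname{sign}$ and $\lfloor\cdot\rfloor$ are constant. This follows by induction over the operations. A nonconstant analytic function on a connected open set takes integer values only on a relatively closed null set, which we remove. We also remove the null sets on which a logarithm or quotient is undefined. The statement holds both for fixed parameters and jointly in the parameters and the uniform deviates.

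A smooth image of an open subset of $\mathbb R^k$ is null in $\mathbb R^n$ when $k<n$. Hence *no formula in fewer than $n$ uniform deviates produces a vector with a density on $\mathbb R^n$.* Both counts in Section IV are therefore optimal.

The classical Box-Müller map is one-to-one, whereas the map of Section IV reaches almost every output from infinitely many inputs. We now show that this cannot be avoided.

*Let $\Phi(\kappa,u)$ be a formula that converts $n$ uniform deviates into $n$ independent deviates of density $p_\kappa$, for every $\kappa$ in an open interval. Then, for almost every $(\kappa,z)$ with $\kappa$ in that interval and $\prod_jp_\kappa(z_j)>0$, the equation $\Phi(\kappa,u)=z$ has infinitely many solutions $u$.*

We use the following extension of Hölder's theorem on the gamma function, proved by Hardouin and Singer [17, Sec. 3]. Suppose that a nonzero meromorphic function on $\mathbb C$ satisfies $y(t+1)=v(t)y(t)$ with $v$ rational, and also satisfies a nontrivial algebraic differential equation over $\mathbb C(t)$. Then $v(t)=c\,\varphi(t+1)/\varphi(t)$ for a constant $c$ and a rational function $\varphi$.

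For $v$ of this form, the orders of $v$ at the integers sum to zero. The function $Q^n$ of (3) has $v(t)=\big((t+\frac12)/t\big)^n$, for which this sum is $-n$. So $Q^n$ and its derivatives are algebraically independent. By analytic continuation, the same is true on any real interval.

Now put $\Psi(\kappa,u)=(\kappa,\Phi(\kappa,u))$. The critical values of $\Psi$ form a null set by Sard's theorem. Because the output has a density, the critical points form a null set too. Up to a null set, the domain is therefore a disjoint union of countably many open cubes $\Omega_i$. Each lies in one of the components described above, and $\Psi$ restricts on it to an analytic diffeomorphism $\Psi_i$. Changing variables gives, almost everywhere,

$$\prod_{j=1}^np_\kappa(z_j)=\sum_{i:\ (\kappa,z)\in\Psi(\Omega_i)}\big|\det\partial_u\Phi\big|^{-1}\!\circ\Psi_i^{-1}(\kappa,z).\tag{21}$$

Suppose the assertion fails. Then, on some set of positive measure, the left side is positive and the sum runs over one fixed finite set of indices. Choose a small ball that meets this set in positive measure, lies in the corresponding sets $\Psi(\Omega_i)$, and avoids $\kappa=0$ and the boundary of the support. By analyticity, the identity with this finite sum holds throughout the ball.

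On $\Omega_i$, take the coordinates and the intermediate results, including the cosine of the argument of each sine and conversely. They generate a finitely generated field over $\mathbb R$ that is closed under partial differentiation. The inverse Jacobian matrix of $\Psi_i$ has entries in this field. After composition with $\Psi_i^{-1}$, the field is therefore closed under $\partial/\partial\kappa$ at fixed $z$.

On the ball, form the field generated by these finitely many fields together with $\sqrt{|\kappa|}$, the functions $\ln(1+\kappa z_j^2)$, and the functions $p_\kappa(z_j)/c_\kappa$. It is finitely generated and closed under $\partial/\partial\kappa$. By (3) and (21), it contains $Q(t)^n$ with $t=1/(2\lambda)$. Since $t$ is a nonconstant rational function of $\kappa$, it contains all $t$-derivatives of $Q^n$. A finitely generated field cannot contain infinitely many algebraically independent elements, so the assertion is proved.

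In particular, no one-to-one elementary modification of (4) can produce independent pairs over an interval of $q$.

## VI. Extension to the Pearson Distributions

The *q*-Gaussians are the symmetric members of the Pearson system. We now show that *the gamma, beta and Pearson IV families are each 1-simple over their full parameter ranges.* The remaining Pearson types are elementary transforms of these or are covered by Section IV.

Say that a family has an *interval generator* if a fixed number of draws and operations selects a random interval, such that a uniform point of that interval has the required distribution. The endpoints may depend only on the parameters and the outcomes of the draws. The register then supplies the uniform point, so the family is 1-simple.

### A. Sums

Interval generators are preserved by nondegenerate affine maps whose coefficients are formulas. They are also preserved by independent sums. Run two generators in succession, obtaining intervals of lengths $\ell_1\le\ell_2$. The sum of independent uniform points in them has a trapezoidal density. This is a mixture of a rectangle and two right triangles, each triangle having weight $\ell_1/(2\ell_2)$.

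It remains to treat the triangular density $2x$ on $(0,1)$. If $d_n(x)$ is the $n$th binary digit of $x$, then $2x=\sum_{n\ge1}2^{-n}\cdot2d_n(x)$. So we draw $N=1+\mathrm{Geo}(\ln 2)$ and $I=\mathrm{Die}(2^{N-1})$, and select $[(2I+1)2^{-N},(2I+2)2^{-N})$.

### B. A General Criterion

*A family of densities $p=Cg$ on $\mathbb R$ has an interval generator if the following conditions hold with a constant $M\ge1$ independent of the parameters.*

(i) *The function $g$ is a formula, $g(x)\le Me^{-|x|/M}$ on $\mathbb R$, and $g\ge1/M$ on $[0,1)$. On each interval $[j,j+1)$ with $j\in\mathbb Z$, either $g=0$, or $g>0$ and $|(\ln g)'|\le L$. Here $L>0$ is a formula in $j$ and the parameters.*

(ii) *The constant satisfies $C=B\int_{\mathbb R}k$, where $B>0$ and the continuously differentiable function $k$ are formulas, and*

$$|k(y)|+|k'(y)|\le M(1+y^2)^{-2},\qquad\int_{\mathbb R}k\ge1/M.$$

For the proof, note first that (i) gives $1/(2M^2)\le C\le M$. Below, each $N$ is a new draw of $1+\mathrm{Geo}(\ln2)$.

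We begin by estimating $C$. Put $H(w)=\pi(1+y^2)k(y)$ with $y=\tan\pi(w-\frac12)$, and $H(0)=0$. Then $H$ is continuous on $[0,1)$, $\int_0^1H=\int k$, and $|H'|\le\pi^2M<10M$. Fix an integer $m\ge40M^2$. Let $H_n$ be $H$ with its argument rounded down to a multiple of $2^{-n}/m$. Draw $N$ and $w=\mathrm{Die}(m2^N)/(m2^N)$, and set

$$\widehat C=B\left[\frac1m\sum_{i=0}^{m-1}H(i/m)+2^N\big(H_N(w)-H_{N-1}(w)\big)\right].\tag{22}$$

Telescoping as in (18) gives $\mathbb E\widehat C=C$. The Riemann sum is within $10M/m$ of $\int k$, and the second term has modulus at most $10M/m$. The total error is at most $1/(2M)$, so $C/2\le\widehat C\le3C/2$.

Next we propose an interval. Draw $J=\mathrm{Geo}(1/M)$, and put $j=J$ or $j=-J-1$ according to a fair coin. The probability of this $j$ is

$$\pi_j=\tfrac12(1-e^{-1/M})e^{-J/M}\ge\frac{e^{-J/M}}{4M},$$

so $g\le4M^2\pi_j$ on $[j,j+1)$. Put $\ell=\lfloor4L\rfloor+1$, and let $g_n$ be $g$ with its argument rounded down to a multiple of $2^{-n}/\ell$. Draw $N$, and use a die to choose one of the $\ell2^N$ equal subintervals of $[j,j+1)$. On this subinterval,

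$$\widehat g=g_0+2^N(g_N-g_{N-1})$$

is constant. On the enclosing interval of level zero, $|g'|\le Le^{1/4}g_0$. Hence $|\widehat g-g_0|\le\frac14e^{1/4}g_0\le g_0/2$. With $\varepsilon=1/(8M^3)$, these bounds give

$$\varepsilon\,\mathbf 1_{\{j=0\}}\le\widehat C\,\widehat g\le9M^3\pi_j.\tag{23}$$

Fix an integer $R$, depending only on $M$, so large that $\alpha=(1-\varepsilon^{1/R})/(1-\varepsilon)\le1/(9M^3)$. Accept the proposed subinterval with probability

$$\alpha\big(\widehat C\,\widehat g-\varepsilon\mathbf 1_{\{j=0\}}\big)/\pi_j,$$

which lies in $[0,1]$ by (23). The estimate $\widehat C$ is independent of the proposal. Telescoping once more, a uniform point of an accepted interval contributes the density $\alpha(p-\varepsilon\mathbf 1_{[0,1)})$, whose mass is $1-\varepsilon^{1/R}$.

Perform $R$ independent rounds and select the first accepted interval. All rounds fail with probability exactly $\varepsilon$, and in that event we select $[0,1)$. The resulting density is $(p-\varepsilon\mathbf 1_{[0,1)})+\varepsilon\mathbf 1_{[0,1)}=p$. Since $m$ and $R$ are constants, the number of operations is fixed. This proves the criterion.

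The exponential distribution satisfies it with $g=e^{-x}\mathbf 1_{\{x\ge0\}}$, $B=1$ and $k=\frac2\pi(1+y^2)^{-2}$. In the remaining applications, $k$ is the real part of a function $K$ satisfying

$$|K(y)|\le(1+y^2/5)^{-5/2},\qquad|K'(y)|\le|y|\,|K(y)|.\tag{24}$$

These bounds imply the first inequality in (ii) with an absolute constant. In each case, polar form expresses $\operatorname{Re}K$ as a real formula.

### C. Gamma and Beta Deviates

Let $G_a$ be a gamma deviate of shape $a\ge5$. Then $\sqrt a\,\ln(G_a/a)$ has density $Ce^{-\psi}$, where

$$\psi(x)=a\big(e^{x/\sqrt a}-1\big)-\sqrt a\,x,\qquad C=\frac{a^{a-1/2}e^{-a}}{\Gamma(a)}.$$

The function $\psi$ is convex, $\psi(0)=\psi'(0)=0$, and $1/e\le\psi''\le e$ on $[-1,1]$. Hence $0\le\psi\le e/2$ on $[-1,1]$, and $\psi(x)\ge|x|/(2e)$ for $|x|\ge1$. Condition (i) follows with $L=\sqrt a\,e^{|j|+1}$.

Laplace's integral $1/\Gamma(a)=\frac1{2\pi}\int_{\mathbb R}e^{a+it}(a+it)^{-a}dt$ gives

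$$C=\frac1{2\pi}\int_{\mathbb R}K,\qquad K(y)=e^{i\sqrt a\,y}\big(1+iy/\sqrt a\big)^{-a}.$$

Here $|K|=(1+y^2/a)^{-a/2}$ and $K'/K=-y/(1+iy/\sqrt a)$, so (24) holds. Condition (i) bounds $C$, and hence $\int K$, below by an absolute positive constant. Thus (ii) holds as well.

For arbitrary $a>0$, five uses of the standard identity $G_a\overset{d}{=}G_{a+1}U^{1/a}$ give

$$\ln G_a\overset{d}{=}\ln G_{a+5}-\sum_{j=0}^4\frac{E_j}{a+j},\tag{25}$$

where the $E_j$ are exponential and all terms are independent. By Section VI-A, $\ln G_a$ has an interval generator for every $a>0$. So does the independent difference $V=\ln G_a-\ln G_{a'}$. Exponentiating the first gives the gamma family, and $e^V/(1+e^V)$ has the beta distribution with shapes $a,a'$.

### D. Pearson IV Deviates

The density is proportional to $(1+x^2)^{-(\nu+1)/2}e^{\gamma\arctan x}$, with $\nu>0$. By reflection we may take $\gamma\ge0$. Substituting $x=\sinh t$ gives the density $F_\nu/I_\nu$, where

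$$F_\nu(t)=\frac{e^{\gamma\arctan\sinh t}}{\cosh^\nu t},\qquad I_\nu=\int_{-\pi/2}^{\pi/2}e^{\gamma\phi}\cos^{\nu-1}\!\phi\,d\phi .$$

The mode $t_0\ge0$ satisfies $\sinh t_0=\gamma/\nu$. Put $\psi(v)=\ln F_\nu(t_0)-\ln F_\nu(t_0+v)$. With $t=t_0+v$,

$$\psi'(v)=\nu\,\frac{\sinh t-\sinh t_0}{\cosh t}=\nu\int_0^v\frac{\cosh(t-w)}{\cosh t}\,dw .$$

The integrand is at least $e^{-|w|}$. For $v\ge0$ it is at most 1, and also $\psi'\le\nu$. Therefore

$$\psi(v)\ge\nu\big(|v|-1+e^{-|v|}\big)\ge\frac\nu e\min(v^2,|v|)\quad(v\in\mathbb R),$$

$$\psi(v)\le\nu\min(v^2,v)\quad(v\ge0).$$

Take $\sigma=\max(\nu^{-1},\nu^{-1/2})$, so that $\nu\min(\sigma^2,\sigma)=1$. The function $g(x)=e^{-\psi(\sigma x)}$ is at most 1 everywhere, at least $1/e$ on $[0,1]$, and at most $e^{-|x|/e}$ for $|x|\ge1$. Condition (i) follows with $L=\sigma(\nu+\gamma)$. Since $\int g\le2+2e<8$, we also have

$$C=\frac{\sigma F_\nu(t_0)}{I_\nu}\ge\frac18.\tag{26}$$

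For (ii) we use two classical beta integrals [18, Sec. 5.12]:

$$I_\nu=\frac{\pi\,\Gamma(\nu)}{2^{\nu-1}\big|\Gamma\big(\frac{\nu+1+i\gamma}2\big)\big|^2},\qquad\int_{\mathbb R}\frac{e^{i\gamma t}}{\cosh^\mu t}\,dt=\frac{2^{\mu-1}\big|\Gamma\big(\frac{\mu+i\gamma}2\big)\big|^2}{\Gamma(\mu)}.\tag{27}$$

Take $\mu=\nu+5$. The second integral then equals $2\pi/\big((\mu-1)I_{\mu-1}\big)$, and the recurrence for $\Gamma$ shows that $I_{\mu-1}/I_\nu$ is rational in $\nu$ and $\gamma$.

Put $\beta=\arctan(\gamma/\mu)$ and $\omega=\sqrt\mu/\cos\beta$. The integrand in (27) is analytic and decays exponentially in the strip $0\le\operatorname{Im}t\le\beta$. We may therefore move the contour to $t=i\beta+u$, with $u=y/\omega$, to obtain

$$K(y)=\frac{e^{i\gamma u}}{(\cosh u+i\tan\beta\,\sinh u)^{\mu}},\qquad\int_{\mathbb R}K=\frac{2\pi\omega\,e^{\gamma\beta}\cos^\mu\beta}{(\mu-1)\,I_{\mu-1}}.\tag{28}$$

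Thus $C=B\int K$ for a positive formula $B$. The bounds (24) follow from

$$|\cosh u+i\tan\beta\,\sinh u|^2=1+\frac{\sinh^2u}{\cos^2\beta}\ge1+\frac{y^2}\mu,$$

$$\left|\frac{K'}K\right|=\frac{\omega\,|\sinh u|}{|\cosh u+i\tan\beta\,\sinh u|}\le\omega|\tanh u|\le|y| .$$

It remains to bound $\int K$ below. Let $\phi=\arctan\big(\gamma/(\mu-1)\big)$, so that $\max F_{\mu-1}=e^{\gamma\phi}\cos^{\mu-1}\phi$. The angle $\beta$ maximizes $\theta\mapsto e^{\gamma\theta}\cos^\mu\theta$ on $(-\pi/2,\pi/2)$, and $\sec\phi\le\frac54\sec\beta$. Applying (26) with $\mu-1$ in place of $\nu$ gives

$$I_{\mu-1}\le\frac{8\,e^{\gamma\phi}\cos^{\mu-1}\phi}{\sqrt{\mu-1}}\le\frac{10\,e^{\gamma\beta}\cos^{\mu-1}\beta}{\sqrt{\mu-1}}.$$

By (28), $\int K\ge\pi/5$, so the criterion applies. If $X$ is the resulting deviate of density $Cg$, then $\sinh(t_0+\sigma X)$ has the Pearson IV distribution.

## VII. Summary and Conclusion

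One uniform deviate and a fixed number of elementary operations produce an exact *q*-Gaussian deviate for every $q<3$. This halves the number of uniform deviates that the generalized Box-Müller method needs for independent samples, and it meets the lower bound. The infinitely many branches of the resulting map are necessary. The same optimal count holds throughout the Pearson system.

These are statements about exact real arithmetic, the model also used in [7]–[10]. We make no claim of greater speed. The method of Section IV evaluates more functions than (4), and the constants in Section VI have not been optimized. In finite precision the draws consume leading digits of $U$, so the register must be longer than the desired output.

## Appendix

The following MATLAB listing transcribes Section IV. It is included to make the order of operations explicit and has not been run.

```matlab
function z = qGaussianFromOne(u,q)
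  kap = (q-1)/(3-q);
  if kap >= 0, lam = kap; else, lam = -kap/(1-kap); end
  lam2 = lam/(1+lam);
  b = 2*sqrt(1+lam2)/pi;
  eta = 1/(16*(1+lam));
  r = @(x,y) 1/4 + b*(rho(x,lam)-1)*rho(y,lam2);

  [pos,u] = coin(u,1/2);
  [n,u] = geo(u,log(2));  n = n+1;  h = eta/2^n;
  [i,u] = geo(u,h);
  [j,u] = geo(u,h);
  P = r(eta*floor(i/2^n), eta*floor(j/2^n)) + ...
      2^n*(r(h*i,h*j) - r(2*h*floor(i/2), 2*h*floor(j/2)));
  [ok,u] = coin(u,P);
  if ok, x = h*i - log1p(u*expm1(-h)); else, x = -log(u); end

  [~,S] = rho(x,lam);
  if kap >= 0, z = sqrt(S/(1-kap*S)); else, z = sqrt(S/(1-kap)); end
  if ~pos, z = -z; end
end

function [v,S] = rho(x,lam)
  if lam == 0
    s = 2*x;  S = s - log1p(s);
  else
    s = -expm1(-2*lam*x)/lam;
    S = s*(1+s)^lam - expm1(lam*log1p(s))/lam;
  end
  if x == 0, v = sqrt(2); else, v = s*sqrt((1+lam)/((1+s)*S)); end
end

function [j,u] = geo(u,h)
  t = -log(u);  j = floor(t/h);
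  u = expm1((j+1)*h - t)/expm1(h);
end

function [ok,u] = coin(u,P)
  ok = u < P;
  if ok, u = u/P; else, u = (u-P)/(1-P); end
end
```
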